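\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{ntn}[nul]{Notation}
\newtheorem{cnstr}[nul]{Construction}
\newtheorem{exm}[nul]{Example}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{cor}{Corollary}[nul]
\numberwithin{equation}{nul}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\fg}{\mathbf{mod}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\BP}[1]{\mathrm{BP}\langle #1\rangle}
\newcommand{\on}{\text{ on }}

\title{On d\'evissage for regular ring spectra}
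\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barwick's proto-d\'evissage theorem reduces d\'evissage for a nilimmersion to the contractibility of a relative $Q$ construction. We compute this homotopy type for quotients $R\to S$ of ring spectra with regular homotopy rings, connective or not. In any codimension, the cofiber of the transfer is the topological cyclic homology of the positive part of a filtered cyclotomic spectrum. When the homotopy rings are commutative, we deduce that d\'evissage holds if and only if the normal module vanishes in positive degrees. For the Ausoni--Rognes sequence at height $n\geq2$, the first obstruction lies in degree $2p-2$ and is free of infinite rank over $\Z_{(p)}$. In particular, that sequence fails with finite coefficients.
\end{abstract}

\maketitle
\tableofcontents

Barwick attached to each nilimmersion $\psi$ of stable $\infty$-categories an $\infty$-category $Z(\psi)$, which is weakly contractible exactly when $\psi$ is a $K$-theory equivalence \cite[Th.~5.9, Cnstr.~5.10]{B}. His examples come from quotients $R\to R/x$ of ring spectra. There the question is whether
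\[
K(R/x)\to K(R)\to K(R[x^{-1}])
\]
is a fiber sequence, and $Z(\psi)$ was left uncomputed.

Sufficient conditions for d\'evissage, all resting on bounded t-structures, are due to Blumberg--Mandell \cite{BM08}, Barwick--Lawson \cite{BaL} and Burklund--Levy \cite{BuL}. Efimov has treated negative degrees and homotopy $K$-theory \cite{Ef}. Wei has given another general necessary and sufficient condition, in terms of generation in an infinite sequence of auxiliary categories \cite{W}. The work closest to ours is that of Antieau--Barthel--Gepner \cite{ABG}. Using rational trace classes attached to monomials of positive degree in $\pi_*\End_R(R/x)$, they showed that $Z(\psi)$ is not contractible for $R=\BP n$, $x=v_n$ and $n\geq2$. This refuted the expectation of Ausoni--Rognes \cite{AR}.

We determine $Z(\psi)$ whenever the homotopy rings are regular and $x$ is central. More generally, for a regular quotient $R\to S$ with ideal $I\subset\pi_*R$, we identify the cofiber of the transfer $K(S)\to K(R\on I)$ with the topological cyclic homology of an explicit spectrum (Th.~\ref{thm:defect}). For commutative homotopy rings this gives a criterion that can be read off from degrees: \emph{the transfer is an equivalence if and only if the normal module of $I$ vanishes in positive degrees} (Th.~\ref{thm:dev}). For connective $R$ this says that $S$ is discrete, which is a converse to the known d\'evissage theorems. For the Ausoni--Rognes sequence we find the connectivity of $Z(\psi)$, its first homotopy group, and its rational homotopy groups (Th.~\ref{thm:AR}).

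The main tool is a version of the Dundas--Goodwillie--McCarthy theorem for nonconnective regular ring spectra (Th.~\ref{thm:trace}). We resolve $\Perf(R)$ by modules over the Whitehead filtration of $R$. This deformation is familiar from synthetic homotopy theory \cite{PP}, and the idea of resolving by something connective, with a kernel controlled by a t-structure, comes from \cite{BM08,BaL}. Other extensions of trace methods to nonconnective rings are due to Levy \cite{Le} and Levy--Sosnilo \cite{LS}.

\section{Recollections on filtered rings}

Ring spectra are $E_1$ rings, and modules are right modules. We write $K$ for nonconnective $K$-theory, $\TC$ for integral topological cyclic homology, and $\T$ for the circle group.

\begin{ntn}
Filtered spectra $X=(\cdots\to X^{j+1}\to X^j\to\cdots)$ and graded spectra are indexed by $\Z$ and carry the Day convolution. The filtered unit $\one$ has $\one^j=\Sph$ for $j\leq0$ and $\one^j=0$ for $j>0$. Put $X(i)^j=X^{j-i}$, and let $\tau\colon X(-1)\to X$ be the structure map. The colimit $|X|$ and the associated graded $\gr X$ are symmetric monoidal functors of $X$. The right adjoint $\zeta$ of $\gr$ equips a graded spectrum with zero transition maps, and $\zeta\gr X\simeq X/\tau$.

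For a filtered ring $\Lambda$, let $\Perf(\Lambda)$ and $\Perf(\gr\Lambda)$ be the $\infty$-categories of compact filtered and compact graded modules. Let $\Perf(\Lambda)_\tau$ be the thick subcategory generated by the modules $\Lambda(i)/\tau$. Inverting $\tau$ gives an exact sequence
\begin{equation}\label{eq:tau}
\Perf(\Lambda)_\tau\to\Perf(\Lambda)\to\Perf(|\Lambda|),
\end{equation}
and $\zeta$ restricts to a functor $\Perf(\gr\Lambda)\to\Perf(\Lambda)_\tau$. Both are natural in $\Lambda$.
\end{ntn}

\begin{nul}
Call a filtered or graded spectrum \emph{$n$-connective} if its $j$th term is $(j+n)$-connective for every $j$. This defines t-structures compatible with tensor products. Both have as heart the graded abelian groups, with the Koszul sign rule. For graded $X$ we denote the homotopy objects by $H_iX$, so that $(H_iX)_j=\pi_{i+j}X_j$. We call $j$ the \emph{weight}.

For a ring spectrum $R$, the Whitehead filtration $WR=\tau_{\geq\bullet}R$ is a connective filtered ring with $|WR|=R$. The graded ring $\gr WR$ lies in the heart, and we identify it with $A=\pi_*R$. Its graded modules form the derived $\infty$-category of graded $A$-modules.
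\end{nul}

\begin{dfn}
A ring spectrum $R$ is \textbf{\emph{regular}} if $A=\pi_*R$ is graded right noetherian and every object of the category $\fg(A)$ of finitely generated graded modules has finite projective dimension. We do not assume that $R$ is connective.
\end{dfn}

\begin{nul}\label{nul:known}
Besides Quillen's localization and d\'evissage theorems for abelian categories \cite[\S5]{Q}, we use the following results.
\begin{enumerate}
\item[(a)] If a map of connective ring spectra is an isomorphism on $\pi_0$, then the cyclotomic trace identifies its relative $K$-theory with its relative $\TC$ \cite[Th.~7.0.0.2]{DGM}.
\item[(b)] If a small stable $\infty$-category $\mathcal C$ has a bounded t-structure with noetherian heart, then $K(\mathcal C^\heartsuit)\simeq K(\mathcal C)$, and these spectra are connective \cite{B15,AGH}.
\item[(c)] For a bounded below cyclotomic spectrum $Y$, the spectrum $\TC(Y)$ is the fiber of $\varphi-\mathrm{can}\colon Y^{h\T}\to\prod_p(Y^{tC_p})^{h\T}$. The target is the profinite completion of $Y^{t\T}$ \cite[\S II.4]{NS}.
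\item[(d)] For a filtered ring $\Lambda$, the filtered spectrum $\THH(\Lambda)$ is naturally a \emph{filtered cyclotomic spectrum}. That is, it has a $\T$-action and compatible equivariant maps
\[
\varphi_p\colon\THH(\Lambda)^j\to(\THH(\Lambda)^{pj})^{tC_p},
\]
whose colimit is the Frobenius of $\THH(|\Lambda|)$. See \cite[App.~A]{AMMN} and \cite[\S C.5]{HW}.
\item[(e)] $\THH$ is Morita invariant and localizing \cite{BM12}. For a map $\Lambda'\to\Lambda$ of rings or of spectral categories and a $(\Lambda',\Lambda)$-bimodule $M$, the map $\THH(\Lambda';M)\to\THH(\Lambda;\Lambda\otimes_{\Lambda'}M)$ is an equivalence. These formal properties also hold in filtered and in graded spectra.
\end{enumerate}
\end{nul}

\section{The positive part of $\THH$}

If $X$ is a filtered cyclotomic spectrum and $j\geq1$, then composing $\varphi_p$ with the map induced by $X^{pj}\to X^j$ makes $X^j$ a cyclotomic spectrum. We call $X^1$ the \textbf{\emph{positive part}} of $X$. Filtrations like the following one were used for connective rings by Brun \cite{Br}, Angeltveit \cite{An} and Angelini-Knoll--Bay\i nd\i r \cite{AKB}.

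\begin{lem}\label{lem:orbit}
Let $X$ belong to the stable subcategory of filtered cyclotomic spectra generated by those $\THH(\Lambda)$ that are bounded below. Then the spectra $\TC(X^j)$, for $j\geq1$, form a complete filtration of $\TC(X^1)$ with layers $\Sigma(\gr^jX)_{h\T}$.
\end{lem}

\begin{proof}
The connectivity of $X^j$ tends to infinity with $j$. Hence the towers $X^j$ and $(X^j)_{hC_p}$ have limit zero. So do the towers $(X^j)^{tC_p}$ and $\TC(X^j)$.

Since $pj\geq j+1$, the Frobenius maps of $X^j/X^{j+1}$ are null. By \ref{nul:known}(c), it remains to show that $(\gr^jX)^{t\T}$ is profinitely complete. We may assume that $\gr^jX$ is the weight $j$ part $Y$ of $\THH(E)$, for a graded ring $E$.

The grading defines a coaction $E\to E\otimes\Sph[\Z]$, which is a ring map split by the augmentation. The weight $j$ part of $\THH(\Sph[\Z])$ is $\Sigma^\infty_+\T/C_j$. So $Y$ is an equivariant retract of $Y\otimes(\T/C_j)_+$, and $Y^{t\T}$ is a retract of $\Sigma Y^{tC_j}$. Finally, $Y^{tC_j}\simeq\lim_n(\tau_{\leq n}Y)^{tC_j}$ by \cite[Lm.~I.2.6]{NS}, and each term of this tower is killed by a power of $j$.
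\end{proof}

\begin{thm}\label{thm:key}
For every filtered ring $\Lambda$, there is a natural equivalence of cyclotomic spectra
\[
\fib\big(\THH(\Perf(\Lambda))\to\THH(\Perf(\gr\Lambda))\big)\simeq\THH(\Lambda)^1.
\]
If $\Lambda$ is connective, then the cyclotomic trace induces an equivalence
\[
\fib\big(K(\Perf(\Lambda))\to K(\Perf(\gr\Lambda))\big)\simeq\TC(\THH(\Lambda)^1).
\]
\end{thm}

\begin{proof}
We first replace the categories by rings. Put $P_n=\bigoplus_{|i|\leq n}\Sigma^i\one(i)$, let $U_n$ be its filtered endomorphism ring, and set
\[
G=\colim_n\big(\one\times(\Lambda\otimes U_n)\big),
\]
with transition maps $(\lambda,a)\mapsto(\lambda,\mathrm{diag}(\lambda,a,\lambda))$. A $\Lambda$-bimodule $L$ gives a $G$-bimodule $\overline L=\colim_nL\otimes U_n$, and there is a fiber sequence $\overline\Lambda\to G\to\one$.

We have $(\Lambda\otimes U_n)^0=\End_\Lambda(\Lambda\otimes P_n)$, and the modules $\Lambda\otimes P_n$ together generate $\Perf(\Lambda)$. Passing to the colimit gives compatible exact sequences
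\begin{gather*}
\Perf(\Lambda)\to\Perf(G^0)\to\Perf(\Sph),\\
\Perf(\gr\Lambda)\to\Perf(\gr^0G)\to\Perf(\Sph).
\end{gather*}
So the fibers in the statement are the relative $\THH$ and the relative $K$-theory of $G^0\to\gr^0G$. If $\Lambda$ is connective, this is a map of connective rings and an isomorphism on $\pi_0$. Thus the second assertion follows from the first by \ref{nul:known}(a).

Next we construct the comparison map. For a filtered spectrum $X$, put $X_+^j=X^{\max(j,0)}$. This is a lax symmetric monoidal coreflection, so $G_+\to G$ is a map of filtered rings. We have $\THH(G_+)^0=\THH(G^0)$ and $\gr^0\THH(G_+)=\THH(\gr^0G)$. The relative $\THH$ of $G^0\to\gr^0G$ is therefore $\THH(G_+)^1$.

By Morita invariance, the map $\one\times\Lambda\to G$ from the stage $n=0$ is an equivalence on $\THH$. Since $\one^1=0$, we obtain cyclotomic maps
\[
\THH(G_+)^1\xrightarrow{\ \alpha\ }\THH(G)^1\xleftarrow{\ \sim\ }\THH(\one\times\Lambda)^1\xrightarrow{\ \sim\ }\THH(\Lambda)^1.
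\]
It remains to show that $\alpha$ is an equivalence of spectra.

With coefficients in the $G$-bimodule $\one$, both the source and the target of $\alpha$ vanish. So it suffices to show that
\[
\alpha_L\colon\THH(G_+;\overline L_+)^1\to\THH(G;\overline L)^1\simeq\THH(\Lambda;L)^1
\]
is an equivalence for every $\Lambda$-bimodule $L$. The source of $\alpha_L$ is the fiber of
\begin{equation}\label{eq:coeff}
\THH(\Perf(\Lambda);L)\to\THH(\Perf(\gr\Lambda);\gr L),
\end{equation}
where the coefficients assign to $(M,M')$ the spectrum of maps $M\to M'\otimes_\Lambda L$, and likewise in the graded case.

Both sides of $\alpha_L$ preserve colimits in $L$. So we may assume that $L=\Lambda\otimes M$ for a right module $M$. By \ref{nul:known}(e), the map of pairs $(\one;M)\to(\Lambda;\Lambda\otimes M)$ induces equivalences on both terms of \eqref{eq:coeff} and on the target of $\alpha_L$. We may thus assume that $\Lambda=\one$. Using colimits once more, we may assume that $L=\one(k)$.

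Now compute \eqref{eq:coeff} by the cyclic bar construction on the generators $\one(a)$. Its source is the suspension spectrum of the simplicial set $V_k$ whose $q$-simplices are the chains of integers
\[
a_0\leq a_1\leq\cdots\leq a_q\leq a_0+k.
\]
Its target is $\bigoplus_\Z\Sph$ if $k=0$, and is zero otherwise.

The simplicial set $V_k$ is empty for $k<0$ and is the discrete set $\Z$ for $k=0$. In these cases \eqref{eq:coeff} is an equivalence and $\one(k)^1=0$, so both sides of $\alpha_L$ vanish.

For $k\geq1$, the simplicial set $V_k$ is built from the simplices $\{a,\dots,a+k\}$ by attaching them one at a time along nonempty faces. So it is contractible. The source of $\alpha_L$ is then a copy of $\Sph$ generated by the vertex $0$. This vertex comes from the stage $n=0$, so $\alpha_L$ carries it to the generator of $\one(k)^1=\Sph$.
\end{proof}

\section{The $K$-theory of a regular ring spectrum}

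We shall need naturality for slightly more than Whitehead filtrations.

\begin{dfn}
A filtered ring is \textbf{\emph{admissible}} if it is a finite product of filtered rings $\End_{WR}(M\oplus WR)$, where $R$ is regular and $M$ is a perfect $WR$-module. Each such factor is Morita equivalent to $WR$. Let $K^\flat(\Lambda)$ be the cofiber of the endomorphism of $K(\Perf(\gr\Lambda))$ induced by $\gr\circ\zeta$.
\end{dfn}

\begin{thm}\label{thm:trace}
There is a fiber sequence
\[
\TC(\THH(\Lambda)^1)\to K(|\Lambda|)\to K^\flat(\Lambda),
\]
natural in the admissible filtered ring $\Lambda$. For a regular ring spectrum $R$ it takes the form
\[
\TC(\THH(WR)^1)\to K(R)\to K(\fg(\pi_*R))/(1+s),
\]
where $s$ is the shift of grading. In particular, $K(R)$ is connective.
\end{thm}

\begin{proof}
We claim that $\zeta\colon K(\Perf(\gr\Lambda))\to K(\Perf(\Lambda)_\tau)$ is an equivalence. By Morita invariance we may assume that $\Lambda=WR$. Put $A=\pi_*R$.

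By regularity, $\Perf(A)$ consists of the bounded complexes with finitely generated homology. Likewise, $\Perf(WR)_\tau$ consists of the bounded $WR$-modules whose homotopy objects lie in $\fg(A)$. Indeed, such modules form a thick subcategory containing the generators, and each is a finite extension of modules in the image of $\zeta$. So both categories have bounded t-structures with heart $\fg(A)$, and $\zeta$ is t-exact and the identity on hearts. The claim follows from \ref{nul:known}(b).

By \eqref{eq:tau}, $K(|\Lambda|)$ is now the cofiber of the first map in
\[
K(\Perf(\gr\Lambda))\xrightarrow{\ \zeta\ }K(\Perf(\Lambda))\xrightarrow{\ \gr\ }K(\Perf(\gr\Lambda)).
\]
It therefore maps to $K^\flat(\Lambda)$, and the fiber of that map is the fiber of $\gr$. By Th.~\ref{thm:key}, this fiber is $\TC(\THH(\Lambda)^1)$. Here we use that the property of the trace asserted there passes to Morita equivalent rings and to finite products.

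The module $\gr\zeta M$ is naturally an extension of $M$ by $\Sigma M(-1)$. On the heart, the shift of grading is $s(M)=\Sigma^{-1}M(-1)$. So $\gr\circ\zeta$ induces $1+s$ by additivity. The last assertion follows from Lm.~\ref{lem:orbit}.
\end{proof}

\begin{exm}
If $R$ is connective, then $\THH(WR)^1$ is the relative $\THH$ of $R\to\pi_0R$. The theorem says that the same spectrum, defined through the filtration, continues to control $K(R)$ when $R$ is not connective.

For instance, let $R=E(n)$ with $n\geq1$, and put $d=2p^n-2$. By \cite[\S6]{Q}, the graded modules over $\Z_{(p)}[v_1,\dots,v_n]$ have $K$-theory $K(\Z_{(p)})[s^{\pm1}]$. Inverting $v_n$ takes the cofiber of $1-s^d$. Since $d$ is even, we obtain a fiber sequence
\[
\TC(\THH(WE(n))^1)\to K(E(n))\to K(\Z_{(p)})\oplus\Sigma K(\Z_{(p)}).
\]
\end{exm}

\section{Regular quotients and the relative $Q$ construction}

\begin{dfn}
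A \textbf{\emph{regular quotient}} is a map $f\colon R\to S$ of regular ring spectra such that $A=\pi_*R\to B=\pi_*S$ is surjective, with kernel $I$ generated by chosen homogeneous central elements $x_1,\dots,x_r$.

For $J\subset\{1,\dots,r\}$, let $R_J$ be the Ore localization of $R$ at the $x_i$ with $i\in J$. It is again regular. Define $K(R\on I)$ to be the total fiber of the cube $J\mapsto K(R_J)$. The $R$-module $S$ is perfect and is killed by each proper localization in this cube. So restriction of scalars gives a \emph{transfer} $K(S)\to K(R\on I)$. Its cofiber $D(f)$ is the \textbf{\emph{d\'evissage defect}} of $f$.
\end{dfn}

If $r=1$, or if $R$ is an $E_2$ ring, then Koszul objects and the localization theorem show that $K(R\on I)$ is the $K$-theory of the perfect $I$-nilpotent $R$-modules; compare \cite[\S2]{ABG}.

\begin{cnstr}\label{cnstr:theta}
We express the transfer in terms of ring maps. The functor $W$ preserves those fiber sequences that are short exact on homotopy groups. A finite projective resolution of $B$ over $A$ therefore shows that $WS$ is a perfect $WR$-module. For $J\neq\varnothing$, the module $WS\otimes_{WR}WR_J$ is connective and has zero associated graded, so it vanishes.

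Consequently there are three cubes of admissible filtered rings, each with value $WR_J$ at $J\neq\varnothing$, related by maps which at the initial vertex are
\[
WR\longleftarrow WS\times WR\longrightarrow\End_{WR}(WS\oplus WR).
\]
Let $F$ be a functor from admissible filtered rings to a stable $\infty$-category that preserves finite products. Apply $F$ and take total fibers. The fiber of the left-hand map is $F(WS)$, and it maps to the total fiber of the right-hand cube. Call this map the transfer for $F$. For $F=K(|-|)$, it is the transfer above, by Morita invariance.

Let $\Theta=\Theta(f)$ be the cofiber of the transfer for $F=\THH$, formed in filtered cyclotomic spectra. It is $(-r)$-connective, and Lm.~\ref{lem:orbit} applies to it.
\end{cnstr}

\begin{thm}\label{thm:defect}
For every regular quotient $f$, there is an equivalence
\[
D(f)\simeq\TC(\Theta(f)^1).
\]
Thus $D(f)$ has a complete filtration with layers $\Sigma(\gr^j\Theta)_{h\T}$ for $j\geq1$. The layers depend only on $A\to B$: the graded spectrum $\gr\Theta$ is the cofiber of
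\[
\THH(B)\to\THH(\mathrm{REnd}_A(B))\simeq\THH(A;R\Gamma_IA).
\]
\end{thm}

\begin{proof}
Apply Th.~\ref{thm:trace} to the diagram of Cnstr.~\ref{cnstr:theta}. For the first assertion we must show that the transfer for $K^\flat$ is an equivalence. It suffices to show this for the functor $\Lambda\mapsto K(\Perf(\gr\Lambda))$.

Put $A_J=\pi_*R_J$. Quillen's localization theorem, applied $r$ times, identifies the total fiber of $J\mapsto K(\fg(A_J))$ with the $K$-theory of the finitely generated graded $I$-power torsion modules. The transfer from $K(\fg(B))$ to this is an equivalence by Quillen's d\'evissage theorem.

The filtration is that of Lm.~\ref{lem:orbit}. The total fiber of $J\mapsto\THH(A_J)\simeq\THH(A;A_J)$ is $\THH(A;R\Gamma_IA)$. By \ref{nul:known}(e), this is also the $\THH$ of the perfect $I$-torsion complexes. These form the thick subcategory generated by the shifts of $B$, because every finitely generated $B$-module is perfect over $B$. Restriction of scalars from $B$ is then induced by the ring map $B\to\mathrm{REnd}_A(B)$.
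\end{proof}

\begin{cor}\label{cor:Z}
Suppose that $I$ is generated by one central nonzerodivisor $x$. Let $\psi$ be the nilimmersion from $\Perf(S)$ to the perfect $x$-nilpotent $R$-modules. Then Barwick's relative $Q$ construction has the weak homotopy type
\[
Z(\psi)\simeq\Omega^\infty\TC(\Theta(f)^1).
\]
\end{cor}

\begin{proof}
By \cite[Ex.~5.7, Th.~5.9, Cnstr.~5.10]{B}, $Z(\psi)$ is the homotopy fiber of the map that $\psi$ induces on $Q$ constructions. These are the first deloopings of connective $K$-theory. So $Z(\psi)$ is $\Omega^\infty$ of the cofiber of $\psi$ on connective $K$-theory. Now $K(S)$ is connective by Th.~\ref{thm:trace}, and $D(f)$ is connective because $\Theta$ is $(-1)$-connective. Hence that cofiber is $D(f)$.
\end{proof}

\section{A criterion for d\'evissage}

In this section $f\colon R\to S$ is a regular quotient for which $A$ is commutative in both the graded and the ungraded sense. For example, $A$ may be commutative and even. We also assume that $B$ is a domain.

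Since $A$ and $B$ are regular, $I$ is locally generated by a regular sequence, of length $c$ say. We exclude the trivial case $c=0$. The \textbf{\emph{normal module}}
\[
N=\mathrm{Hom}_B(I/I^2,B)
\]
is a graded projective $B$-module of rank $c$. A generator of $I$ in degree $d$ corresponds to a generator of $N$ in degree $-d$.

\begin{thm}[D\'evissage]\label{thm:dev}
\leavevmode
\begin{enumerate}
\item The transfer $K(S)\to K(R\on I)$ is an equivalence if and only if $N_j=0$ for all $j>0$.
\item Suppose that this condition fails. Suppose also that $c=1$, or that $R$ is connective, or that $N_j\neq0$ for some $j<0$. Then there is a least $m>0$ for which the local cohomology group $H^c_I(A)_m$ is nonzero. The spectrum $D(f)$ is $(m-c+1)$-connective, and
\[
\pi_{m-c+1}D(f)\cong H^c_I(A)_m.
\]
\end{enumerate}
\end{thm}

We first describe the cells of $\gr\Theta$. Write $\Gamma^b$ for divided powers.

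\begin{lem}\label{lem:cells}
Let $A\to C$ be a surjection of graded rings that are commutative in both senses. Suppose that its kernel is locally generated by a regular sequence, with normal module $N'$. Then the cofiber of $\THH(C)\to\THH(\mathrm{REnd}_A(C))$ has an exhaustive increasing filtration by $\THH(A)$-modules, with layers $M_k$ for $k\geq1$. Each $M_k$ is a finite extension of the modules
\[
\THH(C)\otimes_C\Big(\textstyle\bigwedge^aN'\otimes_C\Gamma^{k-a}N'\Big)[-a],\qquad0\leq a\leq k.
\]
Moreover, $H_{-1}M_1=N'$.
\end{lem}

\begin{proof}
By the Koszul complex, the $A$-algebra $F=\mathrm{REnd}_A(C)$ has $H_{-a}F=\bigwedge^aN'$, with the exterior product. The truncations $\tau_{\geq-a}F$ form an exhaustive multiplicative filtration that begins with $C$. So $\THH(F)$ has an exhaustive increasing filtration that begins with $\THH(C)$. Its associated graded is $\THH(L)$, where $L=\bigoplus_a\bigwedge^aN'[-a]$. Let $M_k$ be the part of $\THH(L)$ of degree $k$ for the grading by $a$.

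With this extra grading, $L$ lies in the heart of a t-structure on bigraded spectra, so it is determined by its homotopy ring. It is therefore the exterior Hopf algebra over $C$ on $N'[-1]$. Hence $\THH(L)\otimes_{\THH(C)}C\simeq\mathrm{HH}(L/C)$ has homotopy
\[
L\otimes_C\mathrm{Tor}^L(C,C)\cong\textstyle\bigwedge N'\otimes_C\Gamma N'.
\]
That is, $H_{-a}(M_k\otimes_{\THH(C)}C)=\bigwedge^aN'\otimes\Gamma^{k-a}N'$.

The ring $\THH(C)$ is connective with $H_0=C$, and $M_k$ is $(-k)$-connective. So the lowest homotopy object of $M_k$ agrees with that of its reduction to $C$, and is projective over $C$. Map the corresponding projective $\THH(C)$-module to $M_k$, pass to the cofiber, and repeat. After finitely many steps the reduction vanishes, and then so does the module.
\end{proof}

\begin{proof}[Proof of Th.~\ref{thm:dev}]
After inverting the elements of $A_0\setminus I$, the ring $A$ becomes graded local. The ideal $I$ is then generated by homogeneous elements $y_1,\dots,y_c$ that form a regular sequence in any order. This localization does not change the set of degrees in which a torsion-free $B$-module is nonzero. It also commutes with the formation of $\gr\Theta$ from $A\to B$, so we may use it to prove that homotopy groups of $\gr\Theta$ are nonzero.

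Put $d_i=-\deg y_i$. Let $\Delta=\{j:B_j\neq0\}$, which is a monoid because $B$ is a domain. The degrees of $N$ are the elements of the sets $\Delta+d_i$. For $k\in\Z_{\geq0}^c$ write $k\cdot d=\sum k_id_i$, and put
\[
\mathcal J=\bigcup_{k\neq0}(\Delta+k\cdot d).
\]

The weights of $\THH(B)$ lie in $\Delta$. So, for a graded projective $B$-module $P$, the spectrum $\THH(B)\otimes_BP$ vanishes in every weight in which $P$ does. Lm.~\ref{lem:cells} now gives the following.
\begin{enumerate}
\item[(i)] We have $\gr^j\Theta=0$ unless $j\in\mathcal J$. For $j\in\mathcal J$, the spectrum $\gr^j\Theta$ is $(j-a)$-connective, where $a$ is the largest number of nonzero entries of any $k\neq0$ with $j\in\Delta+k\cdot d$.
\end{enumerate}
Next, $R\Gamma_IA=H^c_I(A)[-c]$, and both $\THH(A)$ and $\THH(B)$ are connective. So Th.~\ref{thm:defect} gives the following.
\begin{enumerate}
\item[(ii)] The graded spectrum $\gr\Theta$ is $(-c)$-connective, and $\pi_{j-c}\gr^j\Theta=H^c_I(A)_j$. This group is nonzero if $j\in\Delta+k\cdot d$ with every $k_i\geq1$, as witnessed by a generalized fraction $b/(y_1^{k_1}\cdots y_c^{k_c})$.
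\end{enumerate}

Suppose that $N$ vanishes in positive degrees. Then every $d_i$ is at most $0$. So is every element of $\Delta$, since otherwise $\Delta+d_1$ would be unbounded above. Hence $\mathcal J$ has no positive element, and $D(f)=0$ by (i) and Th.~\ref{thm:defect}.

From now on, suppose that $N$ is nonzero in some positive degree. Let $j_0$ be the least positive element of $\mathcal J$. The filtration of $D(f)$ then begins with the layer $\Sigma(\gr^{j_0}\Theta)_{h\T}$.

\emph{First case: $c=1$, or every $d_i$ is zero, or the monoid generated by $\Delta$ and the $d_i$ has a negative element.} This covers all the situations in (2), because $d_i\leq0$ when $R$ is connective.

We claim that every $j\in\mathcal J$ lies in $\Delta+k\cdot d$ for some $k$ with all $k_i\geq1$. This is clear in the first two situations. In the third, the monoid has elements of both signs and so is a group. It therefore contains $j-\sum d_i$, which proves the claim.

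By (i) and (ii), we conclude that $m=j_0$. The first layer of $D(f)$ is $(m-c+1)$-connective, with lowest group $H^c_I(A)_m$. All later layers are $(m-c+2)$-connective. This proves (2), and it proves (1) in this case.

\emph{Second case: $\Delta$ and the $d_i$ are nonnegative, and some $d_i$ is positive.} Order the generators so that $d_i=0$ exactly for $i\leq e$. Let $\delta$ be the least positive $d_i$, so that $j_0\leq\delta$. Put
\[
\nu=\min(j_0,\delta-1)-e.
\]

Every $\gr^j\Theta$ with $j\geq j_0$ is $\nu$-connective. To see this, take $k$ and $a$ as in (i), and let $\rho$ be the number of $i>e$ with $k_i\neq0$. Then $a\leq e+\rho$ and $j\geq\rho\delta$. If $\rho=0$, then $j-a\geq j_0-e$. If $\rho\geq1$, then $j-a\geq\rho(\delta-1)-e\geq\delta-1-e$.

It follows that $\pi_{\nu+1}D(f)$ surjects onto $\pi_\nu\gr^{j_0}\Theta$. We show that this last group is nonzero.

Localize as above, and put $C=A/(y_{e+1},\dots,y_c)$. Its normal module $N'$ is free on generators of degrees $d_{e+1},\dots,d_c$. The transfer factors as
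\[
\THH(B)\to R\Gamma_I\THH(C)\to R\Gamma_I\THH(A).
\]
So there is a cofiber sequence $Y'\to\gr\Theta\to Y''$, where $Y'$ and $Y''$ are the cofibers of these two maps.

As in (ii), $Y'$ is $(-e)$-connective, with $H_{-e}Y'=H^e_I(C)$ if $e\geq1$. By Lm.~\ref{lem:cells} for $A\to C$, the spectrum $Y''$ is filtered with layers $R\Gamma_IM_k$. The spectrum $R\Gamma_I\THH(C)\simeq\THH(\mathrm{REnd}_C(B))$ has only nonnegative weights, because $\mathrm{REnd}_C(B)$ does. Hence $R\Gamma_IM_k$ vanishes in weights below $k\delta$.

If $j_0<\delta$, then $e\geq1$ and $j_0\in\Delta$, and $Y''$ vanishes in weight $j_0$. Therefore
\[
\pi_\nu\gr^{j_0}\Theta=H^e_I(C)_{j_0}\neq0.
\]
If $j_0=\delta$, then only $M_1$ contributes to $Y''$ in weight $j_0$. Since $Y'$ is $(-e)$-connective,
\[
\pi_\nu\gr^{j_0}\Theta=(H_{-e-1}R\Gamma_IM_1)_\delta=H^e_I(N')_\delta.
\]
This group is nonzero, since it contains a generator of $N'$ of degree $\delta$ divided by $y_1\cdots y_e$. In both situations $D(f)\neq0$.
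\end{proof}

\begin{thm}\label{thm:special}
Keep the hypotheses of this section.
\begin{enumerate}
\item If $R$ is connective, then $K(S)\to K(R\on I)$ is an equivalence if and only if $S$ is discrete.
\item If $I=(x)$, then $K(S)\to K(R)\to K(R[x^{-1}])$ is a fiber sequence if and only if $\pi_jR\to\pi_jR[x^{-1}]$ is surjective for every $j>0$. If $m>0$ is the first degree in which surjectivity fails, then $Z(\psi)$ is $(m-1)$-connected and
\[
\pi_mZ(\psi)\cong\pi_mR[x^{-1}]/\pi_mR.
\]
\end{enumerate}
\end{thm}

\begin{proof}
In (1), every $d_i$ is at most $0$. So $N$ vanishes in positive degrees exactly when $B$ does. In (2), we have $c=1$ and $H^1_I(A)=A[x^{-1}]/A$, whose degrees are the elements of $\mathcal J$. Apply Th.~\ref{thm:dev} and Cor.~\ref{cor:Z}.
\end{proof}

\begin{nul}
Regularity cannot simply be omitted. For the discrete ring $k=\Q[\varepsilon]/\varepsilon^2$ and the quotient $k[x]\to k$, the normal module lies in degree $0$. Yet d\'evissage fails, because $NK_1(k)\neq0$.

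Note also that Th.~\ref{thm:dev} concerns nonconnective $K$-theory. This makes no difference when $c=1$. In higher codimension the first obstruction can lie in a negative degree, as the next example shows.
\end{nul}

\begin{exm}
Let $R=E_n$ be a Morava $E$-theory of height $n$, and let $f$ be an $E_1$ map to a two-periodic Morava $K$-theory that induces the quotient by $\mathfrak m=(p,u_1,\dots,u_{n-1})$. Here $c=n$ and $m=2$. So the first homotopy group of $D(f)$ lies in degree $3-n$, and it is $H^n_{\mathfrak m}(\pi_0E_n)$. For $n=3$, the transfer is not surjective on $K_0$. For $n\geq4$,
\[
K_{3-n}(E_n\on\mathfrak m)\cong H^n_{\mathfrak m}(\pi_0E_n)\neq0,
\]
although $K(E_n)$ is connective.
\end{exm}

We end with the example of \cite[Ex.~5.15]{B}. Fix a prime $p$ and an $E_1$ map $f\colon\BP n\to\BP{n-1}$ that induces the quotient of $\Z_{(p)}[v_1,\dots,v_n]$ by $v_n$. Put $E(n)=\BP n[v_n^{-1}]$, and let $Z_n$ be the associated relative $Q$ construction. For $n=1$, Th.~\ref{thm:special} recovers the theorem of Blumberg--Mandell that $Z_1$ is weakly contractible.

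\begin{thm}\label{thm:AR}
Let $n\geq2$.
\begin{enumerate}
\item The space $Z_n$ is $(2p-3)$-connected. The group $\pi_{2p-2}Z_n$ is the free $\Z_{(p)}$-module, of infinite rank, on the monomials of degree $2p-2$ in $\pi_*E(n)$ in which $v_n$ has negative exponent. In particular,
\[
K(\BP{n-1})\to K(\BP n)\to K(E(n))
\]
is not a fiber sequence modulo $p$, nor after $p$-completion.
\item Suppose that $\BP n$ is an $E_2$ ring, as are the forms of \cite{HW}. Let $\Omega^*_j$ be the part of the de Rham complex of $\Q[v_1,\dots,v_{n-1},v_n^{\pm1}]$ that has weight $j$ and negative degree in $v_n$, where $dv_i$ has the same weight and degree as $v_i$. Then
\[
\pi_iZ_n\otimes\Q\cong\bigoplus_{j>0}\Omega^{i-j}_j/d\Omega^{i-j-1}_j.
\]
This has infinite dimension if $j\leq i\leq j+n-1$ for some positive multiple $j$ of $2p-2$. Otherwise it is zero.
\end{enumerate}
\end{thm}

\begin{proof}
All degrees in $\pi_*E(n)$ are multiples of $2p-2$. For each $k\geq1$, the monomial $v_1^av_n^{-k}$ with $a=1+k(p^n-1)/(p-1)$ has degree $2p-2$. So Th.~\ref{thm:special} applies with $m=2p-2$ and gives the connectivity and the first group. That group is nonzero modulo $p$, so $D(f)/p\neq0$. This proves (1).

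For (2), let $Y$ be the fiber of $\THH(W\BP n)\to\THH(WE(n))$. Then $\Theta$ is the cofiber of a map $\THH(W\BP{n-1})\to Y$. On associated gradeds there is a second grading, by the exponent of $v_n$. For this grading $\THH(B)$ lies in degree zero, while $\gr\Theta$ lies in negative degrees by Lm.~\ref{lem:cells}. So $\gr\Theta$ is the equivariant summand of $\gr Y$ of negative degree in $v_n$.

By the Hochschild--Kostant--Rosenberg theorem, $\pi_{j+q-1}\gr^j\Theta\otimes\Q=\Omega^q_j$, with the circle acting through $d$. The complex $\Omega^*_j$ is acyclic. Hence
\[
\pi_{j+q}\Sigma(\gr^j\Theta)_{h\T}\otimes\Q=\Omega^q_j/d\Omega^{q-1}_j.
\]

We claim that the spectral sequence of Lm.~\ref{lem:orbit} for $\Theta$ degenerates rationally. On the first page it is a quotient of the spectral sequence for $Y$, so it suffices to treat $Y$.

Since $\BP n$ is $E_2$, its multiplication is an $E_1$ map. So $\BP n\otimes\Q$ is the tensor product of the free $E_1$ algebras over $\Q$ on the $v_i$. Its Whitehead filtration therefore splits multiplicatively, compatibly with inverting $v_n$. Thus the filtration of $Y_\Q$ splits equivariantly.

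The retraction in the proof of Lm.~\ref{lem:orbit} shows that $(\gr^jY_\Q)^{t\T}=0$ for $j\geq1$. Hence the maps $\TC(Y^j)\to(Y^j_\Q)^{h\T}$ are rational equivalences on layers. The target filtration splits, which proves the claim and the formula.

Finally, the multidegree of a monomial that involves exactly $\sigma$ of the variables contributes a space of dimension $\binom{\sigma-1}{q}$ to $\Omega^q/d\Omega^{q-1}$. In each weight that is a positive multiple of $2p-2$, infinitely many monomials with negative exponent of $v_n$ have $\sigma=n$. This gives the last assertion.
\end{proof}

We have not determined the $v_i$-periodic homotopy of $Z_n$ for $i\geq1$.

\end{document}
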